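# A one-colouring proof of the Chakir–Pouzet theorem on well-founded algebraic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakir and Pouzet proved that an algebraic lattice is well-founded exactly when its semilattice of compact elements avoids three obstructions. We prove this with one application of Ramsey's theorem, using three colours that correspond to the three obstructions. We also give short proofs of three companion results from Chakir's thesis.

## 1. The theorem and what is new

We work in ZFC and write $\omega=\{0,1,2,\dots\}$. A poset is *well-founded* if it has no infinite strictly decreasing sequence.

An element $x$ of a complete lattice $L$ is *compact* if $x\le\bigvee X$ implies $x\le\bigvee F$ for some finite $F\subseteq X$. The set $K(L)$ of compact elements contains $0$ and is closed under finite joins. The lattice is *algebraic* if every element is a join of compact elements.

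Two join-semilattices appear in the theorem.

- $[\omega]^{<\omega}$ consists of the finite subsets of $\omega$, with union as join.
- $\underline\Omega(\omega^*)$ consists of a least element and the pairs $(i,j)$ with $i<j<\omega$, where $(i,j)\vee(k,l)=(\min(i,k),\max(j,l))$.

**Theorem 1 (Chakir–Pouzet).** *An algebraic lattice $L$ is well-founded if and only if $K(L)$ is well-founded and has no join-subsemilattice isomorphic to $\underline\Omega(\omega^*)$ or to $[\omega]^{<\omega}$.*

**Previous work.** This is Theorem 1.2 of Chakir's thesis [2] and the main theorem of [3]. An analogue for posets, with two obstructions, is due to Pouzet and Zaguia [8].

The only earlier proof of Theorem 1 that I know is that of Chakir and Pouzet. It introduces *separating* chains of ideals, a method later adapted to closure systems in [6], and uses four recursive constructions. The first obtains an independent set from a separating chain. The non-separating case is then split according to whether certain ideals are bounded. In one subcase, a second recursion gives a decreasing sequence. In the other, two successive recursions build generators for $\underline\Omega(\omega^*)$.

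**What is new.** The statement is unchanged, and the contribution is the proof in Section 2. We choose one sequence of compact elements and compare the joins $A,B,C$ of three consecutive blocks of it. There are three possibilities.

| Colour | Condition | Resulting obstruction |
|---|---|---|
| 1 | $B\le A$ | a decreasing sequence |
| 2 | $B\not\le A$ and $B\le A\vee C$ | $\underline\Omega(\omega^*)$ |
| 3 | $B\not\le A\vee C$ | $[\omega]^{<\omega}$ |

Once the colour is constant, the blocks themselves generate the obstruction. Ideals, separating chains and the four constructions are no longer needed. The only tool is Ramsey's theorem, whose short proof is included.

Two ingredients are classical. Bad sequences come from the theory of well-quasi-orders [7]. Applying Ramsey's theorem to the cut points of a sequence is familiar from Büchi's work on infinite words [1].

Sections 3 and 4 prove three of the other four results announced in the abstract of [2]. They are not needed for Theorem 1. The remaining result, a classification of order types for modular lattices, is not treated here.

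## 2. Proof of Theorem 1

**Ramsey's theorem [9].** *Let $r\ge1$. If the $r$-element subsets of $\omega$ are coloured with finitely many colours, then some infinite set has all its $r$-element subsets of one colour.*

Here is the standard proof. The case $r=1$ is the pigeonhole principle. To pass from $r$ to $r+1$, start with $H_0=\omega$ and put $h_n=\min H_n$. Use the case $r$ to choose an infinite $H_{n+1}\subseteq H_n\setminus\{h_n\}$ such that all sets $\{h_n\}\cup F$, with $F\subseteq H_{n+1}$ of size $r$, have one colour $c_n$. Then keep infinitely many $h_n$ with the same $c_n$.

### Step 1. Bad sequences

For a sequence $(x_n)$ in $K(L)$ and $a<b$, write
$$x(a,b)=x_a\vee x_{a+1}\vee\dots\vee x_{b-1}.$$
Call the sequence *bad* if no term lies below the join of finitely many later terms. In particular, no term of a bad sequence is $0$.

*The lattice $L$ fails to be well-founded if and only if $K(L)$ has a bad sequence.*

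Indeed, given $u_0>u_1>\cdots$ in $L$, choose a compact $x_n\le u_n$ with $x_n\not\le u_{n+1}$. All later terms lie below $u_{n+1}$, so $(x_n)$ is bad. Conversely, given a bad sequence, put $u_n=\bigvee_{m\ge n}x_m$. Compactness gives $x_n\not\le u_{n+1}$, so $u_n>u_{n+1}$.

A strictly decreasing sequence is bad. So are the pairs $(n,n+1)$ in $\underline\Omega(\omega^*)$ and the singletons $\{n\}$ in $[\omega]^{<\omega}$. This proves the "only if" direction.

### Step 2. The colouring

Suppose that $L$ is not well-founded, and take a bad sequence $(x_n)$ in $K(L)$. For $a<b<c<d$ put
$$A=x(a,b),\qquad B=x(b,c),\qquad C=x(c,d).$$
Give $\{a,b,c,d\}$ colour 1 if $B\le A$, colour 2 if $B\not\le A$ but $B\le A\vee C$, and colour 3 if $B\not\le A\vee C$.

Ramsey's theorem gives $h_0<h_1<\cdots$ all of whose quadruples have the same colour. Put
$$y_n=x(h_n,h_{n+1}).$$
The sequence $(y_n)$ is bad, because $x_{h_n}$ lies below $y_n$ but below no finite join of later $y_m$. Also $y(a,b)=x(h_a,h_b)$. Hence all quadruples in $\omega$ have the same colour when colours are computed from $(y_n)$, as they are from now on.

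### Step 3. The three colours

**Colour 1.** The quadruple $\{n,n+1,n+2,n+3\}$ gives $y_{n+1}\le y_n$, and badness makes the inequality strict. So $K(L)$ is not well-founded.

**Colour 2.** The map $(i,j)\mapsto y(i,j)$ preserves joins, that is,
$$y(i,j)\vee y(k,l)=y(\min(i,k),\max(j,l)).$$
To see this, assume $i\le k$. If $k\le j$, the two sides are joins of the same terms. If $j<k$, the missing block $y(j,k)$ lies below the left side, by the colour of $\{i,j,k,l\}$.

The map is also injective. Suppose $y(i,j)=y(k,l)$. If $i<k$, then $y_i\le y(k,l)$, contrary to badness. By symmetry, $i=k$. If $j<l$, then $y(j,l)\le y(i,l)=y(i,j)$, so $\{i,j,l,l+1\}$ would have colour 1. By symmetry, $j=l$.

No $y(i,j)$ is $0$, so these elements together with $0$ form a copy of $\underline\Omega(\omega^*)$.

**Colour 3.** For finite $F\subseteq\{1,2,\dots\}$ put $g(F)=\bigvee_{n\in F}y_n$. This map preserves joins. Suppose $n\in F\setminus G$. For large $d$ we have
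$$g(G)\le y(0,n)\vee y(n+1,d).$$
By the colour of $\{0,n,n+1,d\}$, the element $y_n$ is not below the right side. Since $y_n\le g(F)$, we get $g(F)\ne g(G)$. Thus $g$ is injective, and its image is a copy of $[\omega]^{<\omega}$.

This proves Theorem 1. ∎

## 3. The companion theorem for distributive lattices

For a poset $D$, write ${\downarrow}t=\{s\in D:s\le t\}$. Let $I_{<\omega}(D)$ be the family of finite unions of such sets, including the empty union.

Let $\Delta=\{(i,j):i<j\le\omega\}$, where $(i,j)\le(k,l)$ means that $j\le k$, or that $i=k$ and $j\le l$. Let $\Gamma\subseteq\Delta$ consist of the pairs $(i,i+1)$ and $(i,\omega)$.

**Theorem 2** (Chakir–Pouzet [4]; [2, Theorem 4.3]). *For a distributive lattice $T$, the following are equivalent.*

1. *$T$ contains $[\omega]^{<\omega}$ as a subposet.*
2. *$T$ contains $[\omega]^{<\omega}$ as a join-subsemilattice.*
3. *The lattice $[\omega]^{<\omega}$ is a quotient of a sublattice of $T$.*
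4. *$T$ has a sublattice isomorphic to $I_{<\omega}(\Gamma)$ or to $I_{<\omega}(\Delta)$.*

The original proof uses about ten lemmas, including a minimal bad sequence argument and Ramsey's theorem for triples. We keep its device of adding earlier pairwise meets, and replace the rest by the following observation. Identify $(i,j)$ with the set $\{i\}\cup[j,\omega)$. Then the order on $\Delta$ is reverse inclusion, and $\Gamma$ consists of the singletons and the tails $[i,\omega)$.

We use the prime ideal theorem [10]: if $I$ is an ideal of a distributive lattice $T$ and $a\notin I$, then some lattice homomorphism $p:T\to\{0,1\}$ vanishes on $I$ and has $p(a)=1$. Call the homomorphisms $T\to\{0,1\}$ *points*. Identifying $a$ with $\{p:p(a)=1\}$ makes $T$ a lattice of sets.

**Proof.** Call a sequence *independent* if no term lies below a finite join of other terms. Each condition gives an infinite independent sequence. In (1) and (2), take the images of the singletons. In (3), take preimages of the singletons. In (4), take the sets ${\downarrow}(n,\omega)$.

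Conversely, let $(a_n)$ be independent. The map $F\mapsto a_0\cup\bigcup_{n\in F}a_{n+1}$ gives (1) and (2). By the prime ideal theorem, each $a_n$ contains a point $p_n$ lying in no other $a_m$. Intersecting with $\{p_n:n<\omega\}$ maps the sublattice generated by the $a_n$ onto the lattice of finite subsets of that set. This gives (3). It remains to prove (4).

The *trace* of a point $p$ on a sequence $b=(b_n)$ is $\{n:p\in b_n\}$. Let $D(b)$ be the set of nonempty traces.

*(a) There is a sequence $b$ with $\Gamma\subseteq D(b)\subseteq\Delta$.* Put
$$c_n=a_{2n}\cup\bigcup_{m\le n}a_{2m+1},\qquad b_n=c_n\cup\bigcup_{i<j<n}(c_i\cap c_j).$$
On $(c_n)$, the points $p_{2m}$ and $p_{2m+1}$ have traces $\{m\}$ and $[m,\omega)$. Passing from $(c_n)$ to $(b_n)$ leaves traces of size at most one unchanged. It turns a trace with two least elements $i<j$ into $\{i\}\cup[j,\omega)$. This proves (a).

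*(b) Some subsequence has exactly $\Gamma$ or $\Delta$ as its set of nonempty traces.* Passing to $(b_{h_n})$ replaces a trace $t$ by $\{n:h_n\in t\}$, which preserves both inclusions in (a). Put
$$E_i=\{j<\omega:(i,j)\in D(b)\}.$$
For $m+1<n<\omega$, the trace $(m,n)$ occurs on the subsequence exactly when $E_{h_m}$ meets the interval $(h_{n-1},h_n]$.

If infinitely many $E_i$ are finite, choose the $h_m$ among those indices, with $h_{m+1}>\max E_{h_m}$. The resulting traces form $\Gamma$. Otherwise, choose the $h_n$ among the indices $i$ with $E_i$ infinite, taking $h_n$ so large that $(h_{n-1},h_n]$ meets $E_{h_m}$ for every $m<n$. The resulting traces form $\Delta$.

*(c) The sublattice.* We may now assume that $D=D(b)$ is $\Gamma$ or $\Delta$. Whether a point lies in a union of intersections of the $b_n$ depends only on its trace. So the lattice generated by the $b_n$ is isomorphic to the one generated by the sets
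$$B_n=\{t\in D:n\in t\}={\downarrow}(n,\omega).$$
A finite intersection of these sets whose two least indices are $i<j$ equals ${\downarrow}(i,j)$ if $D=\Delta$, and ${\downarrow}(i,i+1)$ if $D=\Gamma$. Hence they generate $I_{<\omega}(D)\setminus\{\varnothing\}$, whose least element is $B_0\cap B_1$.

The shifted sequence $b_1,b_2,\dots$ also has trace set $D$. It therefore generates another copy of this lattice, with least element $b_1\cap b_2$. The element $b_0\cap b_1$ is strictly smaller, since $(0,1)<(1,2)$ in $D$. Adjoining it gives a copy of $I_{<\omega}(D)$. ∎

## 4. The companion results for other order types

Let $\alpha$ be a chain. Let $\mathbb J_\alpha$ be the class of join-semilattices $P$ with a least element whose ideal lattice contains a copy of the chain of initial segments of $\alpha$. The argument of Step 1 extends as follows:

$(*)$ *$P\in\mathbb J_\alpha$ if and only if there are nonzero $x_a\in P$, for $a\in\alpha$, such that no $x_a$ lies below a finite join of elements $x_b$ with $b<a$.*

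Indeed, given an embedding $f$ of the initial segments into the ideals, choose $x_a\in f(\{b:b\le a\})\setminus f(\{b:b<a\})$. Conversely, send an initial segment $I$ to the ideal generated by $\{x_a:a\in I\}$.

If $\alpha$ is countably infinite, an enumeration $s_0,s_1,\dots$ of $\alpha$ defines a partial order: $s_m\preceq s_n$ when $m\le n$ and $s_m\le s_n$. Such a poset is called a *sierpinskisation* of $\alpha$.

**Theorem 3** (Chakir–Pouzet [5]; [2, Theorems 2.3 and 2.4]).

1. *For every chain $\alpha$ there is a list of at most $2^{|\alpha|}$ semilattices such that a join-semilattice with a least element belongs to $\mathbb J_\alpha$ exactly when it has a join-subsemilattice isomorphic to one of them.*
2. *If $\alpha$ is countable, then among the join-subsemilattices of $[\omega]^{<\omega}$ in $\mathbb J_\alpha$, one embeds as a join-semilattice in all the others. It is $1+\alpha$ for finite $\alpha$. Otherwise it is isomorphic to $I_{<\omega}(S)$ for a sierpinskisation $S$ of $\alpha$.*

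The counting in (1) and the choice of the numbers $p_a$ below follow [2]. In (2), a direct embedding replaces the auxiliary poset and the comparison of sierpinskisations used there.

**Proof.** For finite $\alpha$, the element $0$ and the successive joins of the $x_a$ form a chain $1+\alpha$. This chain belongs to $\mathbb J_\alpha$, which proves both parts. Assume now that $\alpha$ is infinite.

(1) A family as in $(*)$ generates, together with $0$, a member of $\mathbb J_\alpha$ of size $|\alpha|$. List all members of $\mathbb J_\alpha$ of that size, up to isomorphism. There are at most $2^{|\alpha|}$ of them, and by $(*)$ any $P$ containing one of them belongs to $\mathbb J_\alpha$.

(2) For any sierpinskisation $S$, the semilattice $I_{<\omega}(S)$ consists of finite subsets of a countable set. The family $({\downarrow}a)_{a\in\alpha}$ shows that it belongs to $\mathbb J_\alpha$.

Let $P\in\mathbb J_\alpha$ be a join-subsemilattice of $[\omega]^{<\omega}$, and take $(x_a)$ as in $(*)$. Since $x_a$ is finite, it contains a number $p_a$ lying in no $x_b$ with $b<a$. These numbers are distinct.

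*Suppose that $\alpha$ is not well-ordered.* Take $a_0>a_1>\cdots$. Then $p_{a_n}\notin x_{a_m}$ for $m>n$. The sets are finite, so after passing to a subsequence this holds for $m<n$ too. The $x_{a_n}$ are then independent. Thus $P$ contains $[\omega]^{<\omega}$, and hence $I_{<\omega}(S)$ for every $S$.

*Suppose that $\alpha$ is well-ordered.* Then it is a sum of copies of $\omega$ followed by finitely many final elements. Enumerate the final elements first, in increasing order. Then enumerate the rest so that each copy of $\omega$ appears in increasing order. This defines $S$, independently of $P$.

Define $g:\alpha\to\alpha$ along the enumeration. Let $g$ fix the final elements. For any other $s_n$, choose $g(s_n)$ in the same copy of $\omega$ as $s_n$, above all earlier choices in that copy, and such that
$$p_{g(s_n)}\notin x_{g(s_m)}\quad\text{for all }m<n.$$
Only finitely many candidates are excluded. For the final elements the displayed condition holds automatically.

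The map $g$ is strictly increasing. Together with the displayed condition, this shows that $p_{g(a)}\in x_{g(b)}$ implies $a\preceq b$. So for nonempty $I\in I_{<\omega}(S)$, the set $\bigcup_{b\in I}x_{g(b)}$ contains $p_{g(a)}$ exactly when $a\in I$. This set is also different from the least element of $P$. Therefore $I\mapsto\bigvee_{b\in I}x_{g(b)}$ is a join-embedding of $I_{<\omega}(S)$ into $P$. ∎

## References

1. J. R. Büchi, *On a decision method in restricted second order arithmetic*, in: Logic, Methodology and Philosophy of Science, Stanford University Press, 1962, 1–11.
2. I. Chakir, *Chains conditions in algebraic lattices*, Thèse d'État, Université Mohamed V, Rabat, 2009; arXiv:1609.07167.
3. I. Chakir and M. Pouzet, *A characterization of well-founded algebraic lattices*, Contrib. Discrete Math. 13 (2018), no. 1, 35–50; arXiv:0812.2300.
4. I. Chakir and M. Pouzet, *Infinite independent sets in distributive lattices*, Algebra Universalis 53 (2005), 211–225.
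5. I. Chakir and M. Pouzet, *The length of chains in algebraic lattices*, arXiv:0812.2193.
6. J. Goubault-Larrecq and M. Pouzet, *A few characterizations of topological spaces with no infinite discrete subspace*, arXiv:1712.08739.
7. G. Higman, *Ordering by divisibility in abstract algebras*, Proc. London Math. Soc. (3) 2 (1952), 326–336.
8. M. Pouzet and N. Zaguia, *Ordered sets with no chains of ideals of a given type*, Order 1 (1984), 159–172.
9. F. P. Ramsey, *On a problem of formal logic*, Proc. London Math. Soc. (2) 30 (1930), 264–286.
10. M. H. Stone, *Topological representations of distributive lattices and Brouwerian logics*, Časopis Pěst. Mat. Fys. 67 (1937–38), 1–25.
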